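\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\XX{{\mathbb X}}
\def\ZZ{{\mathbb Z}}
\def\scrA{{\mathcal A}}
\def\scrF{{\mathcal F}}
\def\scrG{{\mathcal G}}
\def\scrP{{\mathcal P}}
\def\scrS{{\mathcal S}}
\def\e{\mathrm{e}}
\def\meas{\operatorname{meas}}
\def\covol{\operatorname{covol}}

\newcounter{sectionno}
\newcommand{\para}{\par\vspace{10pt}\refstepcounter{sectionno}\S\arabic{sectionno}.\ }

\title[Gaps between logs in every base]{Gaps between logs in every base, and the rate of convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the gap distribution of the fractional parts of $\log_b n$, $n\leq N$, converges uniformly for every base $b>1$, and that the limit is given by the formula of Marklof and Str\"ombergsson precisely when $b$ is transcendental. For almost every $b$ we determine the rate of convergence: it is $N^{-1/2+o(1)}$ for the distribution function and $N^{-1+o(1)}$ for its integral. The exponent $1/2$ cannot be improved for any irrational base. We also obtain a power saving for every algebraic base, and a rate for the natural logarithm. The main tool is a lower bound, valid almost everywhere, for integer polynomials with an unbounded number of terms.
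\end{abstract}

\maketitle

\para
There are few sequences mod 1 whose limiting gap distribution is known, and fewer for which one knows how fast it is approached. For $\sqrt n$ the limit was found by Elkies and McMullen \cite{EM}, and an error term by Browning and Vinogradov \cite{BV}. For $\log_b n$ with $b$ transcendental, Marklof and Str\"ombergsson \cite{MS} proved weak convergence, without a rate, to an explicit density. They related the sequence to a union of arithmetic progressions, to which an argument of Barra and Gaspard \cite{BG} applies. They also pointed out that this technique works for algebraic $b$, and carried it out for roots of integers. Later work has dealt with the pair correlation of logarithms on the real line \cite{PP}, with $\alpha(\log n)^A$ for $A>1$, whose local statistics are Poissonian \cite{LT}, and with the pair correlation of $\alpha n+\beta\log n$ \cite{Yesha,TZZ}.

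Here we return to $\log_b n$, using the same union of progressions. We describe the limit for all bases, and find the exact exponent in the rate of convergence for almost all of them. We are not aware of an earlier error term for the theorem of \cite{MS}. The difficulty is that about $\log N$ progressions take part, so that equidistribution is needed on tori whose dimension grows with $N$.

\para
Fix $b>1$ and put $\ell=\log b$. The points $\log_b1,\ldots,\log_bN$, counted with multiplicity, cut $\RR/\ZZ$ into $N$ arcs. Denote their lengths by $g_1/N,\ldots,g_N/N$, and set
\begin{equation}
G_N(s)=\frac1N\big|\{n\leq N: g_n>s\}\big| \qquad (s\geq0).
\end{equation}
Let $\XX$ be the compact group of all sequences $(x_j)_{j\geq0}$ in $\RR/\ZZ$ such that $\sum m_jx_j=0$ for every finite integer relation $\sum m_jb^{-j}=0$. Let $\nu$ be its Haar probability measure, and
\begin{equation}
E(L)=\nu\big(\{x\in\XX: x_j\notin[-Lb^{-j},0)+\ZZ\text{ for all }j\}\big)\qquad(L\geq0).
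\end{equation}
If one of $b,b^2,\ldots$ is rational, let $p$ be the numerator, in lowest terms, of the first such power. Otherwise let $p=\infty$. We define $G(0)=1-1/p$ and
\begin{equation}\label{Gdef}
G(s)=\frac{E(s\ell/b)-E(s\ell)}{s\ell}\quad(s>0),\qquad D_N=\sup_{s\geq0}|G_N(s)-G(s)|.
\end{equation}
Clearly $E(L)=0$ for $L\geq1$. If $b$ is transcendental then the $x_j$ are independent, so that
\begin{equation}\label{poch}
E(L)=\prod_{j=0}^\infty(1-Lb^{-j})\qquad(0\leq L\leq1).
\end{equation}
The density in \cite[Theorem 1]{MS} is the function $-G'$ obtained by inserting \eqref{poch} in \eqref{Gdef}.

\begin{thm}\label{thm1}
For every $b>1$ we have $D_N\to0$ as $N\to\infty$. The limit distribution consists of an atom of mass $1/p$ at $0$ and the bounded density $-G'$, supported in $[0,b/\ell]$. It agrees with the distribution obtained from \eqref{poch} if and only if $b$ is transcendental.
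\end{thm}

\para
To discuss the rate of convergence we also introduce
\begin{equation}
V_N(s)=\int_s^\infty G_N(t)\,dt,\quad V(s)=\int_s^\infty G(t)\,dt,\quad W_N=\sup_{s\geq0}|V_N(s)-V(s)|.
\end{equation}
This governs smooth statistics. For $f\in C^2$, two integrations by parts show that $\frac1N\sum_n f(g_n)$ differs from its limit by at most $W_N\int_0^{b/\ell}|f''|$. All implied constants may depend on $b$. Our main result is the following.

\begin{thm}\label{thm2}
For Lebesgue almost every $b>1$ and all sufficiently large $N$,
\begin{align}
N^{-1/2}(\log N)^{-3}&\ll D_N\ll N^{-1/2}\exp\big((\log N)^{14/15}\big),\\
N^{-1}(\log N)^{-6}&\ll W_N\ll N^{-1}\exp\big((\log N)^{14/15}\big).
\end{align}
\end{thm}

For individual bases we prove the following.

\begin{thm}\label{thm3}
\begin{enumerate}
\item[(i)] If $b$ is algebraic, then $D_N\ll N^{-c}$ for some $c=c(b)>0$.
\item[(ii)] If $b=\e$, then $D_N\ll\exp(-c(\log N)^{1/3})$ for some $c>0$.
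\item[(iii)] If $b$ is an irrational root of an integer, then $D_N=N^{-1/2+o(1)}$.
\item[(iv)] If $b$ is irrational, then $D_N\gg N^{-1/2}/\log N$ for infinitely many $N$. If $b$ is a Liouville number, then $D_N\ll N^{-c}$ holds for no $c>0$.
\end{enumerate}
\end{thm}

The exponent $1/2$ has an arithmetic cause. If $a/q$ is close to $b$, then the points $\log_b(ta)$ and $\log_b(tq)$ are close mod 1, and their distance does not depend on $t$. For $q$ of size $\sqrt N$ this produces roughly $\sqrt N$ gaps of exactly the same length.

\para
The upper bounds in Theorem \ref{thm2} rest on a Diophantine estimate. Let $\scrP_J$ be the set of non-zero polynomials $P(z)=\sum_{j\in S}m_jz^j$, with $S\subset\ZZ_{\geq0}$ and $m_j\in\ZZ\setminus\{0\}$, such that
\begin{equation}
\sum_{j\in S}(1+j+\log|m_j|)\leq J.
\end{equation}

\begin{thm}\label{thm4}
For almost every $x\in(0,1)$ there is a constant $C$ such that, for all $J\geq2$ and $P\in\scrP_J$,
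\begin{equation}\label{dio}
|P(x)|\geq\exp(-CJ^{13/14}\log J)\;\frac{\max_{j\in S}|m_j|x^j}{\prod_{j\in S}|m_j|}.
\end{equation}
\end{thm}

For bounded degree, and with $\e^{-\varepsilon J}$ as the first factor, this is Baker's multiplicative form of Mahler's conjecture, proved by Kleinbock and Margulis \cite{KM}. Almost sure bounds which are uniform in the degree were given by Nesterenko \cite{Nes}, in terms of the degree and height alone. We need the uniformity and the multiplicative form together.

Theorem \ref{thm1} and parts (i), (ii) of Theorem \ref{thm3} are proved in \S\ref{VOID}--\S\ref{IFF}, and all lower bounds in \S\ref{LOWER}. The remaining upper bounds follow in \S\ref{BOX} and \S\ref{UPPER}, assuming Theorem \ref{thm4}, which is proved in \S\ref{ROOTS}--\S\ref{DIO}.

\para\label{VOID}
Following \cite{MS}, consider the set $\scrS=\bigcup_{j\geq0}b^j\ZZ$. For real $Y\geq1$, the map $y\mapsto\log_by$ is a bijection from $\scrS\cap(Y/b,Y]$ to the set of values of $\log_bn$ mod 1 with $n\leq Y$. If $p=\infty$, different $n$ give different values. If $p/q$ is the first rational power of $b$, two integers give the same value exactly when their ratio is a power of $p/q$, and the least integer giving a value is the only one not divisible by $p$. In both cases there are $\lfloor Y\rfloor-\lfloor Y/p\rfloor$ values. Hence
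\begin{equation}\label{atom}
|G_N(0)-G(0)|\leq1/N,
\end{equation}
and $\scrS$ has asymptotic density $\kappa=(1-p^{-1})/(1-b^{-1})$.

Put $\chi(y,L)=1$ if $(y,y+L]\cap\scrS=\emptyset$, and $\chi(y,L)=0$ otherwise. Define $\scrS_J$, $\chi_J$, $E_J$ in the same way as $\scrS$, $\chi$, $E$, using only the indices $j\leq J$. A character $x\mapsto\sum m_jx_j$ is trivial on $\XX$ if and only if $\sum m_jb^{-j}=0$. So each $x_j$ is uniformly distributed, and by Weyl's criterion the line $y\mapsto(yb^{-j})_j$ is equidistributed in $\XX$. Therefore $E_J(L)$ is the mean value of $\chi_J(\cdot,L)$. Since
\begin{equation}\label{tail}
|(\scrS\setminus\scrS_J)\cap(0,Y]|\ll Yb^{-J},\qquad 0\leq E_J(L)-E(L)\ll Lb^{-J},
\end{equation}
$E(L)$ is the mean value of $\chi(\cdot,L)$. A gap of length $g$ in $\scrS$ contributes $\max(g-L,0)$ to $\int\chi(y,L)\,dy$, and so $E$ is convex and non-increasing.

\begin{lem}\label{lip}
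The functions $E$ and $G$ are Lipschitz on $[0,\infty)$.
\end{lem}

\begin{proof}
The pairs $(y,y')\in b^i\ZZ\times b^j\ZZ$ with $0<|y-y'|\leq L$ have density at most $2Lb^{-i-j}$. If $b^{i-j}\notin\QQ$ this follows from equidistribution. Otherwise $b^i\ZZ+b^j\ZZ=\delta\ZZ$ for some $\delta>0$; there are at most $2L/\delta$ possible differences, and each occurs with density $\delta b^{-i-j}$.

Let $Z=|(y,y+L]\cap\scrS_J|$. By the above, the mean value of $\binom Z2$ is $O(L^2)$, uniformly in $J$. We average the inequalities $Z-\binom Z2\leq1-\chi_J\leq Z$ and let $J\to\infty$, to obtain $E(L)=1-\kappa L+O(L^2)$. Let $-\gamma$ be the right derivative of $E$. By convexity,
\[
\kappa\geq\gamma(L)\geq\frac{E(L)-E(2L)}L=\kappa-O(L).
\]
As $\gamma\geq0$, $E$ is Lipschitz. Moreover
\[
G(s)-G(0)=\frac1{s\ell}\int_{s\ell/b}^{s\ell}(\gamma(L)-\kappa)\,dL.
\]
This is locally Lipschitz for $s>0$, tends to $0$ with $s$, and has derivative $O(1)$ almost everywhere.
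\end{proof}

The next lemma is a quantitative form of the usual passage from void probabilities to gaps, cf.\ \cite[Theorem 2.2]{Marklof}.

\begin{lem}\label{convex}
$D_N\ll W_N^{1/2}+N^{-1}$.
\end{lem}

\begin{proof}
Let $h>0$. As $G_N$ is non-increasing and $G$ is Lipschitz,
\[
hG_N(s)\geq V_N(s)-V_N(s+h)\geq hG(s)-O(h^2)-2W_N.
\]
For $s\geq h$ the interval $[s-h,s]$ gives the matching upper bound. For $s<h$ we have $G_N(s)\leq G_N(0)\leq G(s)+O(h)+N^{-1}$ by \eqref{atom}. Take $h=W_N^{1/2}+N^{-1}$.
\end{proof}

Given $s$ and $N$, write
\begin{equation}
\lambda=b^{s/N},\qquad L(y)=(\lambda-1)y.
\end{equation}
The number $V_N(s)=\frac1N\sum_n\max(g_n-s,0)$ is the measure of the set of $t\in\RR/\ZZ$ for which $(t,t+s/N]$ contains none of our $N$ points. The set $\{b^jn:j\in\ZZ,\ 1\leq n\leq N\}$ agrees with $\scrS$ on $(N/b,N]$, and both sets contain $N$. Substituting $y=b^t\in[N/b,N)$, we obtain the first of the identities
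\begin{equation}\label{Vint}
V_N(s)=\frac1\ell\int_{N/b}^N\chi(y,L(y))\frac{dy}y,\qquad V(s)=\frac1\ell\int_{N/b}^NE\Big(\frac{s\ell y}N\Big)\frac{dy}y.
\end{equation}
The second follows by differentiating in $s$ and comparing with \eqref{Gdef}. Both integrals vanish for $s\geq b/\ell$. We may thus assume $s\leq b/\ell$. Then $\lambda-1\leq c_0/N$ for a constant $c_0=c_0(b)\geq1$, and $L(y)=s\ell y/N+O(N^{-1})$. Consequently
\begin{equation}\label{key}
V_N(s)-V(s)=\frac1\ell\int_{N/b}^N\big(\chi(y,L(y))-E(L(y))\big)\frac{dy}y+O(N^{-1}).
\end{equation}

\para\label{GENERAL}
Our first estimate for \eqref{key} applies to all bases. For an integer $H\geq2$ put $J=\lfloor\log_bH\rfloor$. Let $\delta(H)\in(0,1]$ be the least non-zero value of $|\sum_{j=0}^Jm_jb^{-j}|$ with integers $|m_j|\leq H$.

\begin{lem}\label{general}
If $N\geq H^2/\delta(H)$, then $W_N\ll H^{-1}(\log H)^2$.
\end{lem}

\begin{proof}
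Write $\varepsilon=H^{-1}(\log H)^2$ and $\delta=\delta(H)$. Divide $[N/b,N]$ into $H$ equal intervals $I$, so that $|I|\gg H/\delta\geq b^J$. Fix $L\leq c_0$. We have $\chi_J(y,L)=\prod_{j\leq J}f_j(yb^{-j})$, where $f_j$ is the indicator function of a possibly empty arc in $\RR/\ZZ$. Its Fej\'er mean $\tilde f_j$ of order $H$ takes values in $[0,1]$, and $\|f_j-\tilde f_j\|_1\ll H^{-1}\log H$. Hence $F(y)=\prod_{j\leq J}\tilde f_j(yb^{-j})$ satisfies
\[
\int_I|F(y)-\chi_J(y,L)|\,dy\ll\varepsilon|I|,
\]
and its mean value is $\overline F=E_J(L)+O(\varepsilon)=E(L)+O(\varepsilon)$.

The trigonometric polynomial $F-\overline F$ is bounded by $1$ and has no frequency in $(-\delta,\delta)$. By Bohr's inequality it has a primitive which is $O(1/\delta)$. (Convolve it with $\phi(\delta\,\cdot)$, where $\phi\in L^1(\RR)$ has a smooth Fourier transform equal to $1/(2\pi i\xi)$ for $|\xi|\geq1$.) Thus
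\[
\int_I(\chi_J(y,L)-E(L))\,dy\ll\varepsilon|I|.
\]
On $I$, both $L(y)$ and $N/y$ vary by $O(1/H)$. Since $\chi_J$ is monotone in $L$ and $E$ is Lipschitz, the integral in \eqref{key} is $O(\varepsilon)$ once $\chi$ is replaced by $\chi_J$. By \eqref{tail} this replacement costs $O(1/H)$.
\end{proof}

Lemmas \ref{convex} and \ref{general} give $D_N\to0$ for every $b$, and Lemma \ref{lip} gives the form of the limit stated in Theorem \ref{thm1}. For algebraic $b$, Liouville's inequality yields $\delta(H)\geq H^{-O(1)}$, which proves Theorem \ref{thm3}(i). By \cite[Theorem 4]{NW}, if $P\neq0$ is an integer polynomial of degree at most $d$ whose coefficients have absolute sum at most $B\geq3$, then
\begin{equation}\label{NW}
|P(\e)|\geq\exp\big(-1.3\cdot10^5\,d^2(\log B+d)\big).
\end{equation}
So $\delta(H)\geq\exp(-O((\log H)^3))$ when $b=\e$, which proves Theorem \ref{thm3}(ii).

\para\label{IFF}
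To complete the proof of Theorem \ref{thm1}, let $b$ be algebraic. Choose a non-trivial integer relation $\sum_{j\in S}m_jb^{-j}=0$ with $k=|S|\geq2$ minimal. Then any $k-1$ of the coordinates $x_j$ are independent. For small $L>0$ let $Z(x)$ be the number of $j$ with $x_j\in[-Lb^{-j},0)+\ZZ$; it is finite almost everywhere. We use Bonferroni's identity
\[
1_{Z=0}=\sum_{i=0}^{k-1}(-1)^i\binom Zi+(-1)^k\binom{Z-1}{k-1}1_{Z\geq k}.
\]
By independence, the integral of the sum over $i$ is the Taylor polynomial of degree $k-1$ of the product in \eqref{poch}. Hence
\[
(-1)^k\Big(E(L)-\prod_{j=0}^\infty(1-Lb^{-j})\Big)\geq\nu(Z\geq k)-O(L^k).
\]
The projection of $\XX$ to $(\RR/\ZZ)^S$ is a closed subgroup of dimension $k-1$. It contains the point $(-\frac12Lb^{-j})_{j\in S}$, and $Z\geq k$ whenever $x$ projects into a ball of radius $cL$ about this point, for a small constant $c$. Thus $\nu(Z\geq k)\gg L^{k-1}$, and the left side above is positive for all small $L$. By \eqref{Vint}, $V(s)$ differs for small $s>0$ from the function obtained from \eqref{poch}. \hfill$\square$

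\para\label{LOWER}
We turn to the lower bounds. The proof of the following lemma separates one rational slope from all others; a similar step occurs in \cite[Lemma 3.1]{TZZ}.

\begin{lem}\label{lower}
There is $c=c(b)>0$ such that $D_N\gg(a\log N)^{-1}$ whenever $a,q$ are positive integers with $a\leq cN$ and $0<|b-a/q|\leq c/N$.
\end{lem}

\begin{proof}
We take $c$ small; the implied constants do not depend on it. Let $u<v$ be the numbers $a$ and $qb$, and put $T=N/v$. Then $v-u\ll c/T$, $v/u\leq\sqrt b$ and $T\gg1/c$. There are $\gg T$ integers $t\in(T/\sqrt b,T]$, and for each of them $tu$ and $tv$ lie in $\scrS\cap(N/b,N]$. The successor of $tu$ in $\scrS$ is therefore a point $b^jn\leq tv$ with $0\leq j\leq\log_bN$. The integer point $(t,n)$ lies in the triangle with vertices
\[
(0,0),\qquad(T,Tub^{-j}),\qquad(T,Tvb^{-j}),
\]
whose area is $O(cTb^{-j})$.

If the integer points of this triangle are not collinear, then by Pick's theorem their number is at most six times its area. Such $j$ account for $O(cT)$ values of $t$ in all, and we discard these. For each other $j$, the slope $n/t$ is determined by $j$. So is the positive gap $N\log_b(b^jn/(tu))$. Hence $\gg T/\log N$ of the gaps have one and the same positive length. At this point $G_N$ jumps by $\gg(a\log N)^{-1}$, while $G$ is continuous.
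\end{proof}

If $\tau\geq2$, $0<|b-a/q|<q^{-\tau}$ and $q$ is large, Lemma \ref{lower} applies with $N=\lfloor cq^\tau\rfloor$ and gives $D_N\gg N^{-1/\tau}/\log N$. This proves Theorem \ref{thm3}(iv).

Now let $b$ be irrational and $N$ any large integer. Let $a/q$ be the first convergent of $b$ with $q^2\geq N/c$. For almost every $b$ the $i$th partial quotient is $O(i^2)$, so that $q\ll N^{1/2}(\log N)^2$. Lemmas \ref{lower} and \ref{convex} then give both lower bounds in Theorem \ref{thm2}. For algebraic $b$, Roth's theorem gives $q\leq N^{1/2+o(1)}$, and hence the lower bound in Theorem \ref{thm3}(iii).

\para\label{BOX}
Let $N$ be large, $K=\lceil\log_b(2N)\rceil$ and $k=\lfloor2\sqrt K\rfloor+1$. For $S\subset\{0,\ldots,K\}$ put $w(S)=\sum_{j\in S}j$, and call $S$ \emph{admissible} if $w(S)\leq2K$. An admissible set has at most $k$ elements, so there are $\e^{O(k\log K)}$ such sets. For an integer vector $m$ write $\Pi(m)=\prod_{m_j\neq0}|m_j|$.

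Suppose that $x=1/b$ satisfies \eqref{dio}; in particular $b$ is transcendental. Then there is $\Delta\geq1$, with $\log\Delta\ll K^{13/14}\log K$, such that
\begin{equation}\label{DI}
\Big|\sum_jm_jb^{-j}\Big|\geq\frac{\max_j|m_j|b^{-j}}{\Delta\,\Pi(m)}
\end{equation}
for all $m\neq0$ with admissible support and $\Pi(m)\leq N$. We use this to bound a sum of small divisors.

\begin{lem}\label{box}
Let $S$ be admissible. For $j\in S$ let $b^j\leq H_j\leq2N^2$ and $\beta_j=\lambda_jb^{-j}$, where $1\leq\lambda_j\leq1+c_0/N$. Then
\[
\sum_{\substack{0\neq m\in\ZZ^S\\|m_j|\leq H_j}}\min\Big(N,\frac1{|m\cdot\beta|}\Big)\leq\e^{O(k)}\Delta\prod_{j\in S}H_j.
\]
\end{lem}

\begin{proof}
Put $X=\prod_jH_j$ and $Y=N/(2^{k+1}c_0k\Delta)\geq1$. Replacing $b^{-j}$ by $\beta_j$ changes the sum in \eqref{DI} by at most $kc_0N^{-1}\max_j|m_j|b^{-j}$. So if $\Pi(m)\leq2^kY$ and $m_i\neq0$, then
\begin{equation}\label{sep}
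|m\cdot\beta|\geq\frac{|m_i|b^{-i}}{2\Delta\,\Pi(m)}\geq\Big(2\Delta H_i\prod_{j\neq i}\max(1,|m_j|)\Big)^{-1}.
\end{equation}
If $X\leq Y$, we apply \eqref{sep} to differences of points of the box $|m_j|\leq H_j$. The values $m\cdot\beta$, including the value $0$ at $m=0$, are then at least $(2^{k+1}\Delta X)^{-1}$ apart. There are at most $3^kX$ of them. The sum is therefore $\ll2^k\Delta X\log(3^kX)$, as required.

Suppose $X>Y$. Starting from $H'_j=1$, increase the numbers $H_j'$ one at a time towards $H_j$, and stop when $\prod_jH'_j=Y$. Then $H'_j\in\{1,H_j\}$ for all $j$ except possibly one. Cover the box by at most $3^kX/Y$ half-open boxes with side lengths $H'_j$. Let $m\neq0$ be a difference of integer points in one of these, so that $|m_j|<H'_j$. If $m_i\neq0$ for some $i$ with $H'_i=H_i$, then $|m\cdot\beta|\geq(2\Delta Y)^{-1}$ by \eqref{sep}. Otherwise $m$ has a single non-zero coordinate, and $|m\cdot\beta|\geq b^{-K}$. In both cases $|m\cdot\beta|\gg1/N$. Each small box has at most $2^kY\leq N$ integer points, and thus contributes $O(N\log N)$. The total is $\ll3^k(X/Y)N\log N\leq\e^{O(k)}\Delta X$.
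\end{proof}

\para\label{UPPER}
\textit{Proof of the upper bounds in Theorem \ref{thm2}.}
The integrand in \eqref{key} vanishes outside the interval $I=\{y\in[N/b,N]:L(y)<1\}$. For $y\in I$ set
\[
Z_j(y)=\big|(yb^{-j},\lambda yb^{-j}]\cap\ZZ\big|\in\{0,1\},\qquad z_j(y)=L(y)b^{-j}.
\]
Then
\begin{equation}\label{prods}
\chi(y,L(y))=\prod_{j=0}^K(1-Z_j),\qquad E(L(y))=\prod_{j=0}^K(1-z_j)+O(N^{-1}).
\end{equation}
We write $Z_S=\prod_{j\in S}Z_j$, and similarly for other families. We claim that for admissible $S$,
\begin{equation}\label{claim}
\Big|\int_I(Z_S-z_S)\frac{dy}y\Big|\leq N^{-1}\Delta\,\e^{O(k\log K)}.
\end{equation}

Let $\tilde Z_j(y)\in[0,1]$ be the integral over $(yb^{-j},\lambda yb^{-j}]$ of the Fej\'er kernel of order $N^2$. Then $|Z_j-\tilde Z_j|\ll\omega(yb^{-j})+\omega(\lambda yb^{-j})$, where $\omega(t)=(1+N^2\operatorname{dist}(t,\ZZ))^{-1}$. As $b^j\ll N$, replacing $Z_S$ by $\tilde Z_S$ in \eqref{claim} costs $O(kN^{-2}\log N)$. Now $\tilde Z_j=\sum_{|m|<N^2}(1-|m|N^{-2})c_j(m,y)$, with
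\begin{equation}\label{coef}
c_j(m,y)=yb^{-j}\int_1^\lambda\e^{2\pi im\lambda_jyb^{-j}}d\lambda_j
=\frac{\e^{2\pi im\lambda yb^{-j}}-\e^{2\pi imyb^{-j}}}{2\pi im},
\end{equation}
the last expression being valid for $m\neq0$. Expand $\tilde Z_S$ as a sum over $m\in\ZZ^S$. The term $m=0$ is $z_S$. Split the range of each $m_j$ into the low range $|m_j|\leq H_j=b^j$ and the high ranges $H_j/2<|m_j|\leq H_j$, where $H_j=2b^j,4b^j,\ldots$. This divides the sum into $\e^{O(k\log K)}$ parts.

In a low range we use the first expression in \eqref{coef}, noting that $Nb^{-j}(\lambda-1)\leq c_0/H_j$. In a high range we use the second, which consists of two terms with $\lambda_j\in\{1,\lambda\}$ and coefficients $O(1/H_j)$. Consider a part with $h$ low ranges. Its terms with $m\neq0$ contribute to \eqref{claim} at most
\[
\frac{\e^{O(k)}}{\prod_jH_j}\;\sup_{1\leq\lambda_j\leq\lambda}\;\sum_{\substack{m\neq0\\|m_j|\leq H_j}}\Big|\int_I\Big(\frac yN\Big)^h\e^{2\pi iy\,m\cdot\beta}\,\frac{dy}y\Big|,\qquad\beta_j=\lambda_jb^{-j}.
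\]
The weight $(y/N)^h/y$ is monotone and at most $b/N$. So the integral is $\ll N^{-1}\min(N,|m\cdot\beta|^{-1})$, and Lemma \ref{box} proves \eqref{claim}.

To pass from \eqref{claim} to \eqref{prods} we truncate the inclusion--exclusion formula, as in Brun's sieve. For any $t_0,\ldots,t_K\in[0,1]$,
\begin{equation}\label{sieve}
\Big|\prod_{j=0}^K(1-t_j)-\sum_{w(S)\leq K}(-1)^{|S|}t_S\Big|\leq\sum_{K<w(S)\leq2K}t_S.
\end{equation}
Indeed, group the sets of weight greater than $K$ by their shortest initial segment $S$ with $w(S)>K$. Such an $S$ has $w(S)\leq2K$, and its group contributes $(-1)^{|S|}t_S\prod_{j>\max S}(1-t_j)$.

Apply \eqref{sieve} to both products in \eqref{prods}. If $w(S)>K$ then $z_S\leq b^{-K}\leq1/N$, and so \eqref{claim} also controls the integral of the right side of \eqref{sieve}. From \eqref{key} we conclude that
\begin{equation}\label{final}
W_N\leq N^{-1}\Delta\,\e^{O(k\log K)}.
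\end{equation}
Since $13/14<14/15$, this and Lemma \ref{convex} give the upper bounds in Theorem \ref{thm2}. \hfill$\square$

\vspace{5pt}
For Theorem \ref{thm3}(iii), let $b^d$ be the first rational power of $b$; it is an integer. Then $\scrS=\scrS_{d-1}$. All conjugates of $b$ have modulus $b$, so $b^{\deg b}\in\QQ$ and $b$ has degree $d$. Hence \eqref{prods} holds with both products restricted to $j<d$, and \eqref{DI} is needed only for $m$ supported on these indices. Schmidt \cite{Schmidt} proved that, if $1,\alpha_1,\ldots,\alpha_n$ are real algebraic numbers which are linearly independent over $\QQ$, then
\[
\operatorname{dist}(q_1\alpha_1+\ldots+q_n\alpha_n,\ZZ)\gg_\varepsilon|q_1\cdots q_n|^{-1-\varepsilon}
\]
for all non-zero integers $q_1,\ldots,q_n$. Apply this to $b^i\sum_j m_jb^{-j}$, where $|m_i|$ is maximal. It gives \eqref{DI} with $\Delta\ll_\varepsilon N^\varepsilon$, and \eqref{final} and Lemma \ref{convex} yield $D_N\leq N^{-1/2+o(1)}$.

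\para\label{ROOTS}
It remains to prove Theorem \ref{thm4}. A polynomial in $\scrP_J$ can have a real root of multiplicity about $\sqrt J$, which is just too large for our purposes. We first show that near a typical point it behaves like a polynomial of degree $O(J^{3/7})$.

For $0\neq R\in\ZZ[z]$ let $t(R)=\deg R+\log M(R)$, where $M$ is the Mahler measure. This quantity is non-negative and additive under products, and the coefficients of $R$ are at most $\e^{t(R)}$ in modulus. So there are $\e^{O(T^2)}$ polynomials with $t(R)\leq T$, for $T\geq1$. Given $A>2$, let $\scrG$ be the set of $x\in[A^{-1},1-A^{-1}]$ such that
\begin{equation}\label{good}
|x-\alpha|\geq\exp(-A\,t(R)^2)\qquad\text{whenever }0\neq R\in\ZZ[z],\ R(\alpha)=0.
\end{equation}
The measure of $\scrG$ tends to $1$ as $A\to\infty$. It therefore suffices to fix $A$ and prove \eqref{dio} for almost all $x\in\scrG$. From now on implied constants may depend on $A$.

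\begin{lem}\label{dense}
Let $x\in\scrG$, $T\geq2$, $U\geq1$ and $t(R)\leq T$. Then
\[
\max_{|z-x|\leq\e^{-U}}|R(z)|\geq\exp\big(-O(T\sqrt U\log T)\big).
\]
\end{lem}

\begin{proof}
For $u>0$ let $n=n(u)$ be the number of roots of $R$ in $|z-x|\leq\e^{-u}$, with multiplicity. Suppose first that $R$ has degree $d\geq1$ and no multiple root. Its discriminant is a non-zero integer. We bound differences of roots by $|\alpha-\alpha'|\leq2\max(1,|\alpha|)\max(1,|\alpha'|)$, with an extra factor $\e^{-u}$ when both lie in the disc. This gives
\[
1\leq2^{d(d-1)}M(R)^{2d-2}\e^{-un(n-1)},
\]
and so $un(n-1)\leq t(R)^2$. If $n=1$, then $u\leq A\,t(R)^2$ by \eqref{good}. In all cases $n\ll t(R)/\sqrt u$.

In general, $R$ is an integer times $\prod_{1\leq i\leq T}R_i$, where $R_i$ is the product of the primitive irreducible factors of multiplicity at least $i$. Since $R_i^i$ divides $R$, we have $t(R_i)\leq T/i$. Hence $n(u)\ll Tu^{-1/2}\log T$. By Jensen's formula, the mean of $\log|R|$ on $|z-x|=\e^{-U}$ is at least $-\int_0^Un(u)\,du$.
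\end{proof}

Let $J$ be a large integer, and put
\begin{equation}
U=J^{4/7},\qquad\rho=\e^{-U},\qquad\Xi=J^{13/14}\log J.
\end{equation}
We write $|P|_I=\max_I|P|$.

\begin{lem}\label{sparse}
There is a positive integer $r\ll J^{3/7}$ with the following property. Let $I$ be a closed interval with $\rho\leq|I|\leq2\rho$ which contains a point $x_0\in\scrG$. Let $P\in\scrP_J$ have lowest exponent $j_0$. Then
\begin{equation}\label{sup}
|P|_I\geq x_0^{j_0}\e^{-O(\Xi)},
\end{equation}
and for all closed intervals $I'\subset I$ and all $\theta>0$,
\begin{equation}\label{remez}
\meas(\{x\in I':|P(x)|\leq\theta|P|_{I'}\})\leq8\theta^{1/r}|I'|.
\end{equation}
\end{lem}

\begin{proof}
Put $P^*=z^{-j_0}P\in\scrP_J$ and $h=\lceil J^{5/14}\rceil$. The operator $z\frac d{dz}-j$ removes the term of degree $j$ from $P^*$, and multiplies the other terms by non-zero integers of modulus at most $J$. If $P^*$ has at most $h$ terms, we remove all but the constant term and obtain a non-zero integer $R$. Otherwise we remove the $h$ terms of $P^*$ with the largest values of $1+j+\log|m_j|$. For the remaining terms this value is at most $J/h$, so we obtain $R\neq0$ with $t(R)\ll J/h+h\log J\ll J^{9/14}$. In either case, by Lemma \ref{dense}, the maximum of $|R|$ on $|z-x_0|\leq\rho$ is at least $\e^{-O(\Xi)}$.

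By Cauchy's estimate, each operator increases the maximum modulus on a disc about $x_0$ of radius at most $2\rho$ by a factor at most $J+2h/\rho\leq\e^{2U}$, provided that we shrink the radius by $\rho/h$. As $hU\ll\Xi$, we deduce
\begin{equation}\label{disc}
\max_{|z-x_0|\leq2\rho}|P^*(z)|\geq\e^{-O(\Xi)}.
\end{equation}

Let $P_0$ be the monic polynomial formed from the roots of $P^*$ within distance $\sqrt\rho$ of $x_0$. On $|z-x_0|=1$ we have $|P^*|\leq\e^{O(J)}$. The maximum principle for $P^*/P_0$ shows that the left side of \eqref{disc} is at most $\e^{O(J)}(4\sqrt\rho)^{\deg P_0}$. Hence $\deg P_0\leq r$ for a suitable $r\ll J/U=J^{3/7}$.

The polynomial $P/P_0$ has at most $J$ roots, all at distance more than $\sqrt\rho$ from $x_0$. Its modulus therefore varies by a factor at most $2$ on $|z-x_0|\leq2\rho$, as does that of $z^{j_0}$. On this disc $|P_0|\leq\e^{O(r)}|P_0|_I$, by Lagrange interpolation at equally spaced points. So \eqref{disc} gives \eqref{sup}. Finally, Remez's inequality \cite[Section 5.1]{BE} states that a real polynomial $f$ of degree at most $d$ satisfies $|f|_{I'}\leq(4|I'|/\meas B)^d\sup_B|f|$ for measurable $B\subset I'$. Applied to $f=|P_0|^2$ on the real line, it gives \eqref{remez}.
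\end{proof}

\para\label{LATTICE}
Summing \eqref{remez} over $\mu$ polynomials gives a bound of order $\mu\theta^{1/r}$. We now show that, for the short vectors of a lattice, this can be improved to roughly $(\mu\theta)^{1/r}$. The induction over sublattices and the use of \eqref{remez} are modelled on the quantitative non-divergence theorem of Kleinbock and Margulis \cite{KM}. Sublattices of least covolume come from the reduction theory of Stuhler and Grayson \cite{Stuhler,Grayson}; see \cite{Saxce} for their use in non-divergence.

For a lattice $\Lambda$ with a Euclidean norm, let $\mu(\Lambda)$ be the maximum of $1/\covol\Gamma$ over all subgroups $\Gamma\subset\Lambda$. Here covolume is taken in the span of $\Gamma$, and $\covol\{0\}=1$. Call $\Gamma$ \emph{extremal} if it attains the maximum. An extremal subgroup contains every $v\in\Lambda$ with $\|v\|<1$, since otherwise adjoining $v$ would decrease its covolume. It either equals $\Lambda$ or has smaller rank. If $\Lambda$ has rank at most $k$, then
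\begin{equation}\label{mu}
1\leq\mu(\Lambda)\leq\big|\{v\in\Lambda:\|v\|\leq\sqrt k\}\big|.
\end{equation}
Indeed, some unit cube in the span of $\Gamma$ contains at least $1/\covol\Gamma$ points of $\Gamma$, and we subtract one of these points from all of them.

Fix positive integers $k,n,r$, a number $\varepsilon>0$ and a compact interval $I_0$. A \emph{cell} is a closed interval obtained from $I_0$ by at most $n$ bisections. It is \emph{final} if exactly $n$ are used. Let $\scrF$ be a set of real polynomials $P$ which satisfy $|P|_{I_0}\leq2^n\varepsilon$, as well as \eqref{remez} on every cell. For $\scrA\subset\scrF$ and a cell $I$, let $B(\scrA,I)$ be the union of the final cells $I^*\subset I$ such that $|P|_{I^*}\leq\varepsilon$ for some $P\in\scrA$.

\begin{lem}\label{lattice}
Let $0\leq d\leq k$, and let $\Lambda$ be a lattice of real polynomials of rank at most $d$, with a Euclidean norm. Let $I$ be a cell, $\eta>0$, and $\scrA\subset\scrF\cap\Lambda$. Suppose that
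\[
\|P\|^2<1-\frac d{2k},\qquad|P|_I\geq\eta\qquad\text{for all }P\in\scrA.
\]
Then
\[
\meas B(\scrA,I)\leq\Theta^d\Big(\frac{\mu(\Lambda)\varepsilon}\eta\Big)^{1/r}|I|,
\]
where $\Theta=C_1kn^4$ and $C_1$ is an absolute constant.
\end{lem}

\begin{proof}
We use induction on $d$. There is nothing to prove if $\scrA$ is empty, as it is when $d=0$. So fix $Q\in\scrA$. Replacing $\Lambda$ by an extremal subgroup, which contains $\scrA$, we may assume that $\Lambda$ is extremal. Write $\mu=\mu(\Lambda)$ and $\Omega=(\mu\varepsilon/\eta)^{1/r}|I|$.

In each cell $I'\subset I$ choose a point $y_{I'}$ with $|Q(y_{I'})|=|Q|_{I'}$. For each \emph{level} $\tau\in\{\varepsilon,2\varepsilon,4\varepsilon,\ldots,2^n\varepsilon\}$ define a new norm by
\[
\|P\|_{I',\tau}^2=\|P\|^2+\frac{P(y_{I'})^2}{2k\tau^2}.
\]
Note that
\begin{equation}\label{short}
\|P\|_{I',\tau}^2<1-\frac{d-1}{2k}\qquad\text{if }P\in\scrA,\ |P|_{I'}\leq\tau.
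\end{equation}
Let $\sigma$ be the norm of the functional $P\mapsto P(y_{I'})$ with respect to $\|\cdot\|$. Since $\|Q\|<1$, we have $\sigma\geq|Q|_{I'}$. Passing to the new norm multiplies the covolume of $\Lambda$ by $(1+\sigma^2/(2k\tau^2))^{1/2}$. Call the pair $(I',\tau)$ \emph{full} if $\Lambda$ is still extremal for the new norm. In that case the new value of $\mu(\Lambda)$ satisfies
\begin{equation}\label{full}
1\leq\mu_{I',\tau}\leq\sqrt{2k}\,\mu\tau/|Q|_{I'}.
\end{equation}
If the pair is not full, choose an extremal subgroup $\Lambda_{I',\tau}$ for the new norm. It has rank at most $d-1$, and by \eqref{short} it contains every $P\in\scrA$ with $|P|_{I'}\leq\tau$.

By \eqref{remez}, the final cells $I^*\subset I$ with $|Q|_{I^*}\leq\sqrt{2k}\,\mu\varepsilon$ have total measure at most $8\sqrt{2k}\,\Omega$. Let $I^*$ be any other final cell in $B(\scrA,I)$, and take $P\in\scrA$ with $|P|_{I^*}\leq\varepsilon$. Let $I=I_1\supset\ldots\supset I_l=I^*$ be the successive bisections, and let $\tau_i$ be the least level with $\tau_i\geq|P|_{I_i}$. By \eqref{full}, none of the pairs $(I_i,\varepsilon)$ is full. Since $\tau_l=\varepsilon$, there is a first $i$ for which $(I_i,\tau_i)$ is not full.

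If $i=1$, then $I^*\subset B(\scrA\cap\Lambda_{I,\tau_1},I)$. We apply the induction hypothesis to $\Lambda_{I,\tau_1}$ with the original norm, and sum over $\tau_1$. These cells have total measure at most $(n+1)\Theta^{d-1}\Omega$.

If $i>1$, then $(I',\tau)=(I_{i-1},\tau_{i-1})$ is full, and so $\tau>\varepsilon$. Hence $I^*\subset B(\scrA',I')$, where
\[
\scrA'=\{P'\in\scrA\cap\Lambda_{I_i,\tau_i}:\tau/2<|P'|_{I'}\leq\tau\}.
\]
We apply the induction hypothesis to $\Lambda_{I_i,\tau_i}$ with the norm $\|\cdot\|_{I',\tau}$, and with $\tau/2$ in place of $\eta$. By \eqref{short} and \eqref{full},
\begin{equation}\label{step}
\meas B(\scrA',I')\leq\Theta^{d-1}\Big(\frac{2\sqrt{2k}\,\mu\varepsilon}{|Q|_{I'}}\Big)^{1/r}|I'|.
\end{equation}
For given $I'$ there are at most $2(n+1)^2$ choices of $\tau,I_i,\tau_i$. Also $|Q|_{I'}\geq|Q|_{I^*}>\varepsilon$. Summing over all such $I'$ of a given length, and using \eqref{remez} and $\eta\leq|Q|_I\leq2^n\varepsilon$, we find
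\[
\sum_{I'}\frac{|I'|}{|Q|_{I'}^{1/r}}\leq\int_I\frac{dx}{\max(|Q(x)|,\varepsilon)^{1/r}}\leq\frac{|I|}{|Q|_I^{1/r}}\Big(1+\int_1^{2^n}\frac{8\,dv}v\Big)\leq\frac{7n|I|}{\eta^{1/r}}.
\]
There are at most $n$ lengths. So the sum of \eqref{step} over all choices is at most an absolute constant times $\sqrt k\,n^4\Theta^{d-1}\Omega$. For $C_1$ large, the three contributions add up to at most $\Theta^d\Omega$.
\end{proof}

\para\label{DIO}
\textit{Proof of Theorem \ref{thm4}.}
Let $J$ be a large integer. A polynomial in $\scrP_J$ has at most $k=\lfloor\sqrt{2J}\rfloor$ terms. Divide $[0,1]$ into intervals of length between $\rho$ and $2\rho$, and let $I$ be one of them which contains a point $x_0\in\scrG$. We sort the polynomials $P\in\scrP_J$ into classes according to their support $S$ and the powers of two $H_j$, $\eta$ for which
\[
H_j\leq|m_j|<2H_j\quad(j\in S),\qquad\eta\leq|P|_I<2\eta.
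\]
By \eqref{sup} we have $|\log\eta|\ll J$, so there are $\e^{O(k\log J)}$ classes.

Fix a class $\scrA$. Let $i\in S$ maximise $H_ix_0^i$, and put $\Psi=H_ix_0^i/\prod_{j\in S}H_j$. On $\Lambda=\bigoplus_{j\in S}\ZZ z^j$ we use the norm
\[
\|P\|^2=\frac1{16k}\sum_{j\in S}\frac{m_j^2}{H_j^2}+\frac{P(x_0)^2}{16\eta^2},
\]
for which $\|P\|^2<\frac12$ on $\scrA$. If $\|P\|\leq\sqrt k$, then $|m_j|\leq4kH_j$ for all $j$, and the other coefficients confine $m_i$ to an interval of length $8\sqrt k\,\eta x_0^{-i}$. Since $i\geq\min S$ and $x_0<1$, \eqref{sup} gives $\eta x_0^{-i}\geq\e^{-O(\Xi)}$. Hence by \eqref{mu},
\[
\mu(\Lambda)\leq(9k)^k\big(1+8\sqrt k\,\eta x_0^{-i}\big)\prod_{j\neq i}H_j\leq\e^{O(\Xi)}\frac\eta\Psi.
\]

Put $\varepsilon=\e^{-C\Xi}\Psi$, with a constant $C$ to be chosen, and let $n=J^2$ and $I_0=I$. We have $\Psi\geq\e^{-O(J)}$, and every $P\in\scrA$ and its derivative are bounded by $\e^{O(J)}$ on $I$. So for large $J$, $|P|_I\leq2^n\varepsilon$, and $P$ varies by at most $\varepsilon/2$ on each final cell. By Lemma \ref{sparse} we may apply Lemma \ref{lattice} with $d=k$ and $\scrF=\scrA$. The set of $x\in I$ at which $|P(x)|\leq\varepsilon/2$ for some $P\in\scrA$ lies in $B(\scrA,I)$, and thus has measure at most
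\[
\exp\Big(O(k\log J)-(C-O(1))\frac\Xi r\Big)|I|,
\]
with implied constants independent of $C$. Now $\Xi/r\gg\sqrt J\log J\gg k\log J$. We can therefore fix $C$ so that the sum of these bounds over all classes is at most $J^{-2}|I|$.

For $x\in I$ and $P\in\scrA$ we have $\max_j|m_j|x^j/\prod_j|m_j|\leq4\Psi$. Summing over $I$, we conclude that \eqref{dio}, with $C+1$ in place of $C$, holds for all $P\in\scrP_J$ and all $x\in\scrG$ outside a set of measure at most $J^{-2}$. By the Borel--Cantelli lemma, almost every $x\in\scrG$ satisfies it for all large integers $J$. As $\scrP_J$ increases with $J$, enlarging the constant covers all $J\geq2$. This proves Theorem \ref{thm4}, and with it Theorem \ref{thm2}. \hfill$\square$

\para
We end with what remains open. We have not determined the factor $N^{o(1)}$ in Theorem \ref{thm2}, and the exponent $14/15$ is only what our choice of parameters gives. Nor have we found the best exponent for a general algebraic base. Finally, it is natural to expect that $D_N=N^{-1/2+o(1)}$ for $b=\e$. By \S\ref{BOX} and \S\ref{UPPER}, the upper bound would follow from \eqref{DI} with $\Delta=N^{o(1)}$. For polynomials of degree $d$ with coefficients of size $\e^d$, this requires $|P(\e)|\geq\e^{-O(d^2)}$, whereas \eqref{NW} gives only $\e^{-O(d^3)}$.

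\end{document}
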